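# Sharp Riesz-energy inequalities for hypersurfaces in Cartan–Hadamard manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hoisington proved a sharp lower bound for the energy $\iint r^{2-n}$ of a closed hypersurface in a Cartan–Hadamard $n$-manifold. For every $n\ge3$ we extend his theorem, with sharp constants and rigidity, to all kernels $r^{2-n}\beta(r^2)$ with $\beta$ a complete Bernstein function. These include the Riesz kernels $r^{2-n+t}$, $0\le t\le2$. Hoisington's inequality and the Euclidean isoperimetric inequalities of Kleiner and Croke are three members of this family. The proof is a direct calibration and uses no isoperimetric theorem.

## 1. Introduction

Let $\mathcal H$ be a complete, simply connected Riemannian $n$-manifold of nonpositive sectional curvature, and let $r$ denote its distance. Write $\mathbb B_R$ and $\mathbb S_R$ for the ball and sphere of radius $R$ in $\mathbb R^n$, and put $\Sigma=|\mathbb S_1|$.

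### Known results

Let $M$ be a closed oriented immersed hypersurface in $\mathcal H$ with winding number $w$. Extending the Euclidean inequality of Banchoff and Pohl [BP], Hoisington [H, Theorem 1.1] proved
$$
\iint_{M\times M} r^{2-n}\ \ge\ n\Sigma\int_{\mathcal H}w^2, \tag{1}
$$
with equality exactly for multiples of the boundary of a flat ball.

The Euclidean isoperimetric inequality in $\mathcal H$ was proved by Kleiner [Kl] for $n=3$ and by Croke [Cr] for $n=4$. In 2026 it was proved for $3\le n\le9$ by Chen, Ghomi and Wang [CGW1, CGW2], and in all dimensions, including negative curvature bounds, by OpenAI [O1]; see also [ADNR]. Sharp filling inequalities in CAT(0) spaces are proved in [O2, L].

Those theorems concern area. For an embedded boundary and the kernel $r^{2-n+t}$, $t>0$, Croke's argument with Hölder exponent $1+t$ gives an inequality of the form (4) below. Its constant is sharp only at $t=2$, and is too small by a factor tending to $n$ as $t\to0$.

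### New results

We allow $M$ to be either

- **(a)** a closed, oriented, smoothly immersed hypersurface, possibly disconnected, with winding number $w$; or
- **(b)** the reduced boundary of a bounded set of finite perimeter, with indicator function $w$.

Assume that $w$ is not zero almost everywhere, and put
$$
V=\int_{\mathcal H}w^2,\qquad m=\|w\|_\infty,\qquad E_K(M)=\iint_{M\times M}K(r)\,r^{2-n}.
$$
For the boundary of a domain, $V$ is the volume and $m=1$. We consider
$$
K(r)=\lambda+\int_{[0,\infty)}\frac{r^2}{1+ar^2}\,d\mu(a),\qquad \lambda\ge0,\quad \mu\ge0,\quad \int\frac{d\mu(a)}{1+a}<\infty. \tag{2}
$$
These are the complete Bernstein functions of $r^2$.

**Theorem 1.** *Let $n\ge3$, let $K$ have the form (2), and let $R=nV/(m|M|)$. Then*
$$
\frac{E_K(M)}{V}\ \ge\ \frac{E_K(\mathbb S_R)}{|\mathbb B_R|}. \tag{3}
$$
*If $K$ is not constant, equality holds if and only if $M$ consists of $m$ equally oriented copies of the boundary of an open region isometric to $\mathbb B_R$. In case (b), sets are identified up to null sets.*

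For $0<t<2$ we have
$$
r^t=\frac{\sin(\pi t/2)}{\pi}\int_0^\infty\frac{r^2}{1+ar^2}\,a^{-t/2}\,da .
$$
Evaluating the energy of the sphere as a beta integral gives the following.

**Corollary 2.** *For $n\ge3$ and $0\le t\le2$,*
$$
(m|M|)^t\iint_{M\times M}r^{2-n+t}\ \ge\ (2n)^{1+t}\,\pi^{\frac{n-1}2}\,\frac{\Gamma(\frac{1+t}2)}{\Gamma(\frac{n+t}2)}\,\Big(\int_{\mathcal H}w^2\Big)^{1+t}, \tag{4}
$$
*and the constant is sharp.*

At $t=0$ this is (1). For embedded boundaries, $(n,t)=(3,1)$ is Kleiner's inequality $|M|^3\ge36\pi V^2$, and $(n,t)=(4,2)$ is Croke's inequality $|M|^4\ge128\pi^2V^3$. To my knowledge, (4) is new for all $n\ge3$ and $0<t<2$ except $(n,t)=(3,1)$, and so is the general inequality (3).

**Remarks.**

1. The intermediate cases do not follow from the endpoints by Hölder's inequality, which bounds the intermediate energies from above.
2. For $t<n-2$, unions of many congruent, widely separated Euclidean balls are asymptotically extremal in (4). Thus (4) remains sharp on sets with arbitrarily large isoperimetric ratio.
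3. Inequality (4) is false for $-1<t<0$. Take two distant Euclidean balls of different radii $\rho_1,\rho_2$ and use the strict Hölder inequality $\sum\rho_i^{n+t}<(\sum\rho_i^n)^{1+t}(\sum\rho_i^{n-1})^{-t}$.
4. We do not decide the range $t>2$, nor the sharp analogue under a negative curvature bound.

### Method

We combine a Stokes argument of Banchoff–Pohl type [BP, H] with Croke's use of Santaló's formula. Reducing such a problem to an inequality in the length and the two angles of a chord is the approach of Kloeckner and Kuperberg [KK]. Weights depending on both length and angle are used for constant mean curvature hypersurfaces in [CGW2].

The new ingredients are the elementary kernels and the truncated correction $\psi$ of Section 2, and the one-dimensional inequalities of Section 3. The latter handle geodesics that cross $M$ any number of times.

## 2. Elementary kernels

In Sections 2–4 the model ball has diameter $1$. Fix $a\ge0$ and define, for $r\ge0$,
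$$
D(r)=\frac1{1+ar^2},\qquad P(r)=r^2D(r),\qquad T(r)=\int_0^1u^{n-1}P(ur)\,du,
$$
$$
Q=a\big(P-(n-3)T\big),\qquad K_a=P+Q,
$$
$$
\phi(r)=\int_0^rD,\qquad G(r)=(n-1)\int_0^rQ,\qquad N=r(D+Q)+2\phi .
$$

**Lemma 3.**

1. *$P$ is strictly increasing, $Q$ is nondecreasing, and $P(0)=Q(0)=0$.*
2. *$D$, $D+Q$ and $Q/P$ are nonincreasing.*
3. *$N(r)+G(r)=3r$, and $N'\ge P'/r+D>0$.*

*Proof.* We have $D=1-aP$, $rP'=2PD$ and $rT'+nT=P$. Hence
$$
Q=a(rT'+3T)=a\int_0^1u^{n-1}\big[P(5-2aP)\big](ur)\,du .
$$
Since $P$ is strictly increasing and $aP<1$, this gives the first assertion.

Next, $D+Q=1-a(n-3)T$ and $Q/P=a-a(n-3)T/P$. The function $T$ is nondecreasing. So is $T/P$, because
$$
\frac{P(ur)}{P(r)}=\frac{u^2(1+ar^2)}{1+au^2r^2}
$$
is nondecreasing in $r$ for $0\le u\le1$. This gives the second assertion.

Finally,
$$
(N+G)'=r(D+Q)'+3(D+Q)+(n-3)Q=3-a(n-3)(rT'+nT-P)=3,
$$
and $N'=P'/r+D+(rQ)'$. ∎

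For $r\ge0$ and $-1\le s\le1$, define the locally Lipschitz function
$$
\psi(r,s)=\min\{Q(r),\ 2rD(r)(s-r)_+\}.
$$
Put $\eta(r,s)=0$ for $s\le r$. For $s>r$ put
$$
\eta(r,s)=\frac{n-1}2\,\psi-\frac{1-s^2}{2s}\,\partial_s\psi ,
$$
using the left derivative at corners. Since $\psi\ge0$ and $0\le\partial_s\psi\le2P/r$, the function $\eta$ is bounded and
$$
\eta(r,s)\ \ge\ -\Big(\frac1s-s\Big)\frac{P(r)}r\ \ge\ -\frac{P(r)}{rs}\ \ge\ -D(r)\qquad(0<r<s). \tag{5}
$$
Where the truncation is strictly active, $\psi=Q$ and $\partial_s\psi=0$. Thus
$$
\eta(r,s)=\tfrac12G'(r)\qquad\text{if}\quad \frac sr>1+\frac{Q(r)}{2P(r)}. \tag{6}
$$

For $\ell>0$ and $s_1,s_2\in(0,1]$, let $\bar\psi=\frac12\big(\psi(\ell,s_1)+\psi(\ell,s_2)\big)$ and
$$
C(\ell,s_1,s_2)=\ell\Big(\frac{P(\ell)+\bar\psi}{s_1s_2}+Q(\ell)-\bar\psi\Big)\ \ge\ \frac{\ell P(\ell)}{s_1s_2}. \tag{7}
$$

## 3. Two inequalities in one dimension

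### One chord

For $\ell>0$, define
$$
S_\ell(r)=\tfrac12\big(G'(r)-G'(r-\ell)\big)\quad(r\ge\ell),
$$
$$
\Phi_\ell(s)=\phi(s)+\int_\ell^\infty\min\{\eta(r,s),S_\ell(r)\}\,dr .
$$
We have $0\le S_\ell\le G'/2$, and the last integrand vanishes for $r\ge s$.

**Lemma 4.** *For $\ell>0$ and $s_1,s_2\in(0,1]$,*
$$
C(\ell,s_1,s_2)+\Phi_\ell(s_1)+\Phi_\ell(s_2)\ \ge\ N(\ell),
$$
*with equality only if $s_1=s_2=\ell$.*

*Proof.* Write $p=P(\ell)$. For $s\in(0,1]$ put
$$
\hat s=\frac{s}{1+\psi(\ell,s)/(2p)},\qquad v=\frac1{\hat s}-\frac1s=\frac{\psi(\ell,s)}{2ps}.
$$
We first show that
$$
\Phi_\ell(s)\ \ge\ \phi(\hat s)+\int_\ell^{\max(\ell,\hat s)}S_\ell+\frac{\ell p}2v^2+\frac\ell2\psi(\ell,s), \tag{8}
$$
with strict inequality if $\hat s<s$.

If $s\le\ell$, both sides equal $\phi(s)$. Suppose $s>\ell$. Then
$$
\hat s=\max\Big\{\ell,\ \frac{s}{1+Q(\ell)/(2p)}\Big\}.
$$
For $\ell<r<\hat s$, monotonicity of $Q/P$ gives
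$$
\frac sr>1+\frac{Q(\ell)}{2p}\ge1+\frac{Q(r)}{2P(r)}.
$$
By (6), the minimum in the definition of $\Phi_\ell$ equals $S_\ell(r)$ there. On $(\hat s,s)$ we use $S_\ell\ge0$ and the first inequality in (5). This gives
$$
\begin{aligned}
\Phi_\ell(s)-\phi(\hat s)-\int_\ell^{\hat s}S_\ell
&\ge\int_{\hat s}^s\frac{P(r)}r\Big(\frac1r-\frac1s\Big)dr+\int_{\hat s}^s\frac{sP(r)}r\,dr\\
&\ge\ell p\int_{\hat s}^s\frac1{r^2}\Big(\frac1r-\frac1s\Big)dr+p(s-\hat s)\\
&=\frac{\ell p}2v^2+\frac{\hat s}2\psi(\ell,s).
\end{aligned}
$$
The second inequality is strict if $\hat s<s$. Since $\hat s\ge\ell$, this proves (8).

Next,
$$
\frac{p+\bar\psi}{s_1s_2}=p\Big(\frac1{\hat s_1\hat s_2}-v_1v_2\Big)\ge\frac p{\hat s_1\hat s_2}-\frac p2(v_1^2+v_2^2).
$$
By (8), the difference between the two sides of the lemma is therefore at least
$$
\Theta=\frac{\ell p}{\hat s_1\hat s_2}-\frac p\ell+\sum_{i=1}^2\Big[\phi(\hat s_i)-\phi(\ell)+\int_\ell^{\max(\ell,\hat s_i)}S_\ell\Big].
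$$
For all $s>0$ define
$$
Z(s)=\phi(s)-\phi(\ell)+\frac ps-\frac p\ell=\int_\ell^s\frac{P(r)-p}{r^2}\,dr .
$$
This is positive unless $s=\ell$.

If $(\hat s_1-\ell)(\hat s_2-\ell)\ge0$, then
$$
\Theta\ge\ell p\Big(\frac1{\hat s_1}-\frac1\ell\Big)\Big(\frac1{\hat s_2}-\frac1\ell\Big)+Z(\hat s_1)+Z(\hat s_2)\ge0 .
$$
In this case equality in the lemma forces $s_i=\hat s_i=\ell$.

Otherwise we may assume $\hat s_1<\ell$ and $\hat s_2=\ell+h$ with $h>0$. Both $r(D+Q)$ and $\phi$ are subadditive, because $D+Q$ and $D$ are nonincreasing. Using $N+G=3r$, we get
$$
\int_\ell^{\ell+h}S_\ell=\tfrac12\big[N(\ell)+N(h)-N(\ell+h)\big]\ge\phi(\ell)+\phi(h)-\phi(\ell+h).
$$
Since $\hat s_1(\ell+h)<\ell(\hat s_1+h)$, it follows that
$$
\Theta\ge\frac{\ell p}{\hat s_1(\ell+h)}-\frac p\ell+\phi(\hat s_1)+\phi(h)-\phi(\ell)>Z(\hat s_1+h)\ge0. \qquad∎
$$

### A whole line

Let $U\subset U'\subset\mathbb R$, where each set is a finite union of bounded open intervals with disjoint closures. Assign a number $s_x\in(0,1]$ to each left endpoint $x$ of $U$, and a number $s_y\in(0,1]$ to each right endpoint $y$ of $U'$. Define
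$$
H_x=\phi(s_x)+\int_{\{r>0:\ x+r\notin U'\}}\eta(r,s_x)\,dr,
$$
$$
H_y=\phi(s_y)+\int_{\{r>0:\ y-r\notin U\}}\eta(r,s_y)\,dr .
$$
With $x$ and $y$ ranging over these endpoints, put
$$
\Lambda(U,U')=\sum_{x<y}C(y-x,s_x,s_y)+\sum_xH_x+\sum_yH_y+\iint_{\substack{z\in U,\ z'\in U'\\ z<z'}}G''(z'-z)\,dz\,dz' .
$$

**Lemma 5.** $\Lambda(U,U')\ge3|U|$.

*Proof.* All terms of $\Lambda$ are nonnegative, by (5), (7) and $G''\ge0$.

For each component of $U'$ that meets $U$, form the interval $I=(x,y)$, where $y$ is the right endpoint of the component and $x$ is the infimum of its intersection with $U$. These intervals are disjoint, cover $U$, and lie in $U'$.

Allot to $I$ the following parts of $\Lambda$:

- the terms $H_y$, $H_{x'}$ and $C(y-x',s_{x'},s_y)$, for all left endpoints $x'\in[x,y)$ of $U$;
- the double integral over $z\in U\cap I$, $z<z'<y$;
- half of the double integral over $z\in U\cap I$, $z'\in U'\cap(y,\infty)$, denoted $W_+$;
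- half of the double integral over $z\in U\cap(-\infty,x)$, $z'\in I$, denoted $W_-$.

No part of $\Lambda$ is allotted with total weight greater than one. It suffices to show that the share of $I$ is at least $3|U\cap I|$.

Let $\ell=y-x$, and let $\mathcal O=\{r\in(0,\ell):y-r\notin U\}$ be the set of gaps, measured from $y$. Since $G'(0)=0$, the second item minus $3|U\cap I|$ equals
$$
\int_{(0,\ell)\setminus\mathcal O}(G'-3)=-N(\ell)+\int_{\mathcal O}N'. \tag{9}
$$
Since $W_-=\int_{\{r>\ell:\ y-r\in U\}}S_\ell(r)\,dr$, we have
$$
H_y+W_-\ \ge\ \Phi_\ell(s_y)+\int_{\mathcal O}\eta(r,s_y)\,dr. \tag{10}
$$
If $U\cap I$ is replaced by $I$ in $W_+$, the result is $\int_{\{r>\ell:\ x+r\in U'\}}S_\ell(r)\,dr$. This replacement adds at most $\frac12\int_{\mathcal O}N'$, because $G''=-N''$ and $N'>0$ give $\int_r^\infty G''\le N'(r)$. As $I\subset U'$, we obtain
$$
H_x+W_+\ \ge\ \Phi_\ell(s_x)-\frac12\int_{\mathcal O}N'. \tag{11}
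$$

Write $s=s_y$. By (9)–(11) and Lemma 4, the share of $I$ minus $3|U\cap I|$ is at least
$$
\int_{\mathcal O}\Big(\tfrac12N'(r)+\eta(r,s)\Big)dr+\sum_{x'\in(x,y)}\big[C(y-x',s_{x'},s)+H_{x'}\big]. \tag{12}
$$
Consider a component of $\mathcal O$ with endpoints $r_0<r_1$. If $r_0=0$, its contribution to the integral is at least $\frac12N(r_1)-\phi(r_1)\ge0$, by (5). If $r_0\ge s$, the integrand is positive on it.

Suppose $0<r_0<s$, and put $\theta(r)=(s-r)/(2s^2)$. For $0<r<s$, Lemma 3 and (5) give
$$
\tfrac12N'+\eta\ \ge\ \frac{P'}{2r}+P\Big(\frac1{2r^2}-\frac1{rs}\Big)\ \ge\ \theta P'-\frac P{2s^2}=(\theta P)' .
$$
The integrand is positive for $r\ge s$. So this component contributes at least
$$
-\theta(r_0)P(r_0)\ \ge\ -\frac{P(r_0)}{2s}.
$$
The point $x'=y-r_0$ is a left endpoint of $U$ in $(x,y)$, and different components give different points.

- If $s_{x'}\le r_0$, then (7) gives $C(r_0,s_{x'},s)\ge P(r_0)/s$.
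- If $s_{x'}>r_0$, then $(x',y)\subset U'$ and (5) give $H_{x'}\ge\phi(r_0)\ge r_0D(r_0)\ge P(r_0)/s$.

In either case the term of $x'$ compensates for the component. Hence (12) is nonnegative. ∎

## 4. Integration over geodesics

Let $A\subset B\subset\mathcal H$ be bounded sets of finite perimeter, with reduced boundaries $\partial^*A$, $\partial^*B$ and inner unit normals $\nu$. Put
$$
E_K(A,B)=\int_{\partial^*A}\int_{\partial^*B}K(r)\,r^{2-n}\,dy\,dx .
$$

### Standard facts

Write the volume element in polar coordinates about $x$ as $J\,dr\,du$, where $u$ ranges over the unit sphere $S_x\subset T_x\mathcal H$. Here $J=\det Y$, and $Y$ is the differential of $u\mapsto\exp_x(ru)$. By Rauch's theorem, $|Y\xi|/r$ is nondecreasing in $r$ and is at least $|\xi|$. All $n-1$ singular values of $Y$ are thus at least $r$, so
$$
J\ge r^{n-1},\qquad \|Y\|/J\le r^{2-n}. \tag{13}
$$

Let $\mathcal G$ be the space of oriented geodesics. Its Liouville measure $d\gamma$ is invariant under reversal. We identify each geodesic with $\mathbb R$ by arclength.

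For almost every $\gamma$, the slice $A_\gamma=A\cap\gamma$ is, up to a null set, a finite union of intervals whose endpoints are the points of $\gamma\cap\partial^*A$. Moreover $\langle\dot\gamma,\nu\rangle$ is positive at left endpoints and negative at right endpoints. For smooth sets this follows from Sard's theorem. In general it is the slicing theorem [AFP, §3.11], applied in the unit tangent bundle, which is diffeomorphic to $\mathcal G\times\mathbb R$.

At an endpoint $x$ put $s_x=|\langle\dot\gamma,\nu_x\rangle|$. Santaló's formulas [Sa; H, §2] are
$$
\int_{\mathcal G}|A_\gamma|\,d\gamma=\Sigma|A|, \tag{14}
$$
$$
\int_{\mathcal G}\sum_{x\in\gamma\cap\partial^*A}h(x,\dot\gamma)\,d\gamma=\int_{\partial^*A}\int_{S_x}h(x,u)\,|\langle u,\nu_x\rangle|\,du\,dx. \tag{15}
$$
Formula (15) holds for rectifiable boundaries by the area formula. Radial projection from $\partial^*B$ to $S_x$ has Jacobian $s_y/J$. Hence, for $h\ge0$,
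$$
\int_{\mathcal G}\ \sum_{\substack{x\in\gamma\cap\partial^*A,\ y\in\gamma\cap\partial^*B\\ x<y}}h(x,y)\,d\gamma=\int_{\partial^*A}\int_{\partial^*B}h(x,y)\,\frac{s_xs_y}J\,dy\,dx. \tag{16}
$$
On the right, $s_x$ and $s_y$ refer to the geodesic from $x$ to $y$.

### A flux estimate

Let $K$ be continuous, and let $q$ be locally Lipschitz on $[0,\infty)\times[-1,1]$ with $0\le q(r,s)\le K(r)$. For $x\in\partial^*A$, write $s=\langle u,\nu_x\rangle$ and define
$$
F_B(x)=\int_{S_x}\int_0^\infty 1_B(\exp_x ru)\,\big[(n-1)sq-(1-s^2)\partial_sq\big]\,dr\,du .
$$
Define $F_A(y)$ for $y\in\partial^*B$ in the same way. For the geodesic $\gamma$ from $x$ to $y$, put
$$
\bar q=\tfrac12\big[q(r,\langle\dot\gamma,\nu_x\rangle)+q(r,-\langle\dot\gamma,\nu_y\rangle)\big].
$$

**Lemma 6.** *With the sum taken as in (16),*
$$
E_K(A,B)\ge\int_{\mathcal G}\sum_{x<y}r\Big(\frac{K-\bar q}{s_xs_y}+\bar q\Big)d\gamma+\frac12\int_{\partial^*A}F_B+\frac12\int_{\partial^*B}F_A. \tag{17}
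$$
*Equality holds when $A=B$ is a ball in $\mathbb R^n$.*

*Proof.* Fix $x$. On $S_x$ we have $|\nabla s|^2=1-s^2$ and $\Delta s=-(n-1)s$. The vector field
$$
X=-J^{-1}q\,Y(\nabla s)
$$
on $\mathcal H\setminus\{x\}$ is tangent to the geodesic spheres about $x$, and
$$
J\operatorname{div}X=-\operatorname{div}_{S_x}(q\nabla s)=(n-1)sq-(1-s^2)\partial_sq .
$$
By tangency and (13), at $y\in\partial^*B$,
$$
|\langle X,\nu_y\rangle|\le q\,r^{2-n}\sqrt{1-s_x^2}\sqrt{1-s_y^2}\le q\,r^{2-n}(1-s_xs_y).
$$
For a radial cutoff $0\le\chi\le1$ supported away from $x$, we have $\operatorname{div}(\chi X)=\chi\operatorname{div}X$. Apply the Gauss–Green theorem on $B$ and let $\chi\uparrow1$. This gives
$$
F_B(x)\le\int_{\partial^*B}q\,r^{2-n}(1-s_xs_y)\,dy .
$$
Averaging with the corresponding estimate for $F_A$ yields
$$
E_K(A,B)-\frac12\int F_B-\frac12\int F_A\ \ge\ \iint(K-\bar q+\bar q\,s_xs_y)\,r^{2-n}. \tag{18}
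$$
The integrand is nonnegative. Discard the pairs with $s_xs_y=0$, use $r^{2-n}\ge r/J$, and apply (16). This proves (17).

For a Euclidean ball, $J=r^{n-1}$ and $s_x=s_y>0$. Also, $X$ is a nonnegative multiple of the component of $-\nu_y$ orthogonal to the chord. So every step is an equality. ∎

First take $K=q=1$. Along $\gamma$, the sum in (17) is $\sum_{x<y}(y-x)$. This is at least $|A_\gamma|$, as one sees by pairing each left endpoint of $A_\gamma$ with the next right endpoint of $B_\gamma$. By (15), each of $\int F_B$ and $\int F_A$ equals $(n-1)\int_{\mathcal G}|A_\gamma\cap B_\gamma|\,d\gamma$. We obtain the following form of Hoisington's inequality:
$$
E_1(A,B)\ge n\Sigma|A|. \tag{19}
$$
Equality holds when $A=B$ is a Euclidean ball.

**Proposition 7.** *For each $a\ge0$ there is $c_a>0$, depending only on $n$ and $a$, such that*
$$
E_{K_a}(A,B)\ \ge\ 3\Sigma|A|-c_a\big(|\partial^*A|+|\partial^*B|\big). \tag{20}
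$$
*Equality holds for $A=B=\mathbb B_{1/2}\subset\mathbb R^n$. If equality holds with $A=B$ and $|A|>0$, then $A$ agrees almost everywhere with a smoothly bounded open region isometric to $\mathbb B_{1/2}$.*

*Proof.* Apply Lemma 6 with $K=K_a$ and $q=Q-\psi$. If $x$ is a left endpoint of $A_\gamma$ and $y>x$ is a right endpoint of $B_\gamma$, their term in (17) is $C(y-x,s_x,s_y)$. All other terms of that sum are strictly positive, and we discard them.

The bracket in the definition of $F_B$ equals $s\,(G'(r)-2\eta(r,s))$ almost everywhere. Let $\epsilon_x=1$ at left endpoints of $A_\gamma$ and $\epsilon_x=-1$ at right endpoints. Since $G'(0)=0$,
$$
\sum_x\epsilon_x\int_0^\infty1_{B_\gamma}(x+r)\,G'(r)\,dr=\iint_{\substack{z\in A_\gamma,\ z'\in B_\gamma\\ z<z'}}G''(z'-z)\,dz\,dz'=:L_\gamma .
$$
By (15), and by reversal of geodesics in the second line,
$$
\frac12\int F_B=\int_{\mathcal G}\Big[\frac{L_\gamma}2-\sum_{x\text{ left in }A_\gamma}\int_0^\infty1_{B_\gamma}(x+r)\,\eta(r,s_x)\,dr\Big]d\gamma,
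$$
$$
\frac12\int F_A=\int_{\mathcal G}\Big[\frac{L_\gamma}2-\sum_{y\text{ right in }B_\gamma}\int_0^\infty1_{A_\gamma}(y-r)\,\eta(r,s_y)\,dr\Big]d\gamma .
$$
These integrals converge absolutely, since the number of endpoints is integrable by (15).

For $0<s\le1$, put $\tilde\phi(s)=\phi(s)+\int_0^s\eta(r,s)\,dr$. This is positive by (5). Define
$$
c_a=\int_{\{u\in\mathbb S_1:\ u_n>0\}}u_n\,\tilde\phi(u_n)\,du>0 .
$$
By (15), the sum of $\tilde\phi(s_x)$ over left endpoints of $A_\gamma$ integrates to $c_a|\partial^*A|$. The sum of $\tilde\phi(s_y)$ over right endpoints of $B_\gamma$ integrates to $c_a|\partial^*B|$. Adding these sums produces exactly the terms $H_x$ and $H_y$ of Section 3. Hence, by Lemma 5 and (14),
$$
E_{K_a}(A,B)+c_a\big(|\partial^*A|+|\partial^*B|\big)\ \ge\ \int_{\mathcal G}\Lambda(A_\gamma,B_\gamma)\,d\gamma\ \ge\ 3\Sigma|A| .
$$

For $A=B=\mathbb B_{1/2}$, Lemma 6 is an equality and no term is discarded. A chord of length $\ell$ has $s_x=s_y=\ell$, so $\Lambda=N(\ell)+G(\ell)=3\ell$. Thus (20) is an equality.

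Conversely, suppose that equality holds with $A=B$ and $|A|>0$. The discarded terms are strictly positive, so almost every nonempty $A_\gamma$ is a single interval $(x,y)$. For such a slice, with $\ell=y-x$,
$$
\Lambda-3\ell\ \ge\ C(\ell,s_x,s_y)+\Phi_\ell(s_x)+\Phi_\ell(s_y)-N(\ell).
$$
Lemma 4 therefore gives $\ell=s_x=s_y$. Also $K_a-\bar q\ge P>0$, so equality in the step following (18) forces $J=r^{n-1}$ for almost every boundary pair.

By (15) and (16), we can choose $x\in\partial^*A$ with the following property. For almost every $u\in S_x$ with $s=\langle u,\nu_x\rangle>0$, the slice of $A$ along the full geodesic $\tau\mapsto\exp_x(\tau u)$ is $(0,s)$, and $J(s,u)=s^{n-1}$. Hence $A$ agrees almost everywhere with the image under $\exp_x$ of
$$
\{ru:\ 0<r<\langle u,\nu_x\rangle\},
$$
which is a ball of diameter $1$ in $T_x\mathcal H$.

At $r=s$, all singular values of $Y/r$ equal $1$. Monotonicity of $|Y\xi|/r$ and continuity give the same throughout this ball. By the Gauss lemma, $\exp_x$ is an isometry on it. ∎

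## 5. Proof of Theorem 1

The class (2) is invariant under dilations of $r$. We may therefore rescale the metric so that $R=1/2$, that is, $m|M|=2nV$. Write $\mathbb B=\mathbb B_{1/2}$ and $\mathbb S=\mathbb S_{1/2}$, and set
$$
\delta(K)=E_K(M)-V\,\frac{E_K(\mathbb S)}{|\mathbb B|}.
$$
This is linear in $K$. We must show that $\delta(K)\ge0$.

We may assume $K\not\equiv0$ and $E_K(M)<\infty$. On bounded intervals, $K(r)$ is at least a positive multiple of $r^2$. Hence $E_{r^2}(M)<\infty$.

**Step 1: the elementary kernels.** Let $\sigma$ be the area measure of $M$ pushed forward to $\mathcal H$. The function $w$ is bounded, compactly supported and integer valued. By Stokes' theorem it has bounded variation, and its variation measure is at most $\sigma$. The same is then true of $|w|$.

The sets $\Omega_j=\{|w|\ge j\}$, $1\le j\le m$, are nested and have positive volume. The coarea formula gives
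$$
\sum_j\operatorname{area}|_{\partial^*\Omega_j}\le\sigma. \tag{21}
$$
Also $\sum_{i,j}|\Omega_i\cap\Omega_j|=V$. Summing (19) over all pairs of levels gives $\delta(1)\ge0$. Summing (20) gives
$$
E_{K_a}(M)\ \ge\ 3\Sigma V-2mc_a\sum_j|\partial^*\Omega_j|\ \ge\ 3\Sigma V-2mc_a|M|=(3\Sigma-4nc_a)V. \tag{22}
$$
Since $|\mathbb S|=2n|\mathbb B|$, the equality case of (20) shows that $3\Sigma-4nc_a=E_{K_a}(\mathbb S)/|\mathbb B|$. Thus $\delta(K_a)\ge0$ for every $a\ge0$.

**Step 2: all kernels.** Write $P_a(r)=r^2/(1+ar^2)$ and $g(a)=\delta(P_a)$. Since $0\le P_a\le r^2$, the function $g$ is bounded and continuous on $[0,\infty)$. Because $P_a(ur)=u^2P_{au^2}(r)$, the definition of $K_a$ gives
$$
(1+a)\,g(a)=\delta(K_a)+a(n-3)\int_0^1u^{n+1}g(au^2)\,du. \tag{23}
$$
If $g_*=\inf g$ were negative, (23) would give $g_*\ge\frac{n-3}{n+2}\,g_*$, which is impossible. Hence $g\ge0$, and
$$
\delta(K)=\lambda\,\delta(1)+\int g\,d\mu\ \ge\ 0,
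$$
where the first term is omitted if $\lambda=0$. This proves (3).

**Step 3: equality.** Suppose $K$ is not constant and $\delta(K)=0$. Then $\mu\ne0$, so $g(a)=0$ for some $a$. By (23), $\delta(K_a)=0$.

Every inequality used in (22) is therefore an equality. In particular, equality holds in (20) for each pair $(\Omega_j,\Omega_j)$. By Proposition 7, each $\Omega_j$ agrees almost everywhere with a smoothly bounded region isometric to $\mathbb B$. These regions are nested and have the same volume, so they are a single region $\Omega$. This settles case (b).

In case (a), the two measures in (21) have equal mass, because $c_a>0$. So $\sigma$ is $m$ times the area measure of $\partial\Omega$. The immersion is then an $m$-sheeted covering of the simply connected sphere $\partial\Omega$. Since $|w|=m$ in $\Omega$, all sheets have the same orientation.

Conversely, let $\Omega$ be isometric to a Euclidean ball. Its straight segments are geodesics of $\mathcal H$, and all geodesics of $\mathcal H$ minimize length. So ambient distances in $\overline\Omega$ are Euclidean. For $m$ equally oriented copies of $\partial\Omega$, the number $R$ is the radius of $\Omega$, and both $E_K$ and $V$ are $m^2$ times their values for the ball. Equality holds in (3). ∎
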